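\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}
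\DeclareMathOperator{\depth}{depth}

\title[Factorial rings of small multiplicity]{On the least multiplicity of a factorial ring which is not Cohen-Macaulay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\em Mathematics subject classification.} 13F15, 13H10, 13H15}
\keywords{Multiplicity, factorial rings, Gorenstein rings, finite projections.}

\begin{document}

\begin{abstract}
Factorial local rings need not be Cohen-Macaulay. We determine, in characteristic zero, the least multiplicity at which this happens.

Let $R$ be a complete factorial local ring whose residue field is algebraically closed of characteristic zero. We prove that $R$ is Gorenstein if its multiplicity is at most six, and we construct such a ring of multiplicity seven which is not Cohen-Macaulay. For factorial local rings of algebraic varieties the corresponding numbers are four and five. The proofs rely on an orthogonal module of rank $e-2$ attached to a finite projection of a factorial ring of multiplicity $e$.
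\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\begin{parrafo}
Samuel asked whether a factorial Noetherian local ring is Cohen-Macaulay (\cite{Sa}). When the ring has a canonical module, this amounts to asking whether it is Gorenstein (\cite{Mur}). The answer is negative. The first counterexample is due to Bertin (\cite{Be}). Complete ones were given by Fossum and Griffith in positive characteristic (\cite{FG}), and by Freitag and Kiehl over $\mathbb C$ (\cite{FK}).

The answer is positive, however, for complete rings that are small enough. Let $R$ be a complete factorial local ring with algebraically closed residue field of characteristic zero. By work of Raynaud, Boutot, Hartshorne and Ogus, $R$ satisfies Serre's condition $(S_3)$, and it is Cohen-Macaulay if $\dim R\leq 4$ (see \cite{HO} and \cite[pp.~539--540]{Li}). One can also measure $R$ by its multiplicity $e(R)$. Huneke proved that a complete local ring containing a field is Cohen-Macaulay if it satisfies $(S_n)$ and has multiplicity at most $n$ (\cite{Hu}). So $R$ is Cohen-Macaulay, in any dimension, if $e(R)\leq 3$. A related criterion for standard graded rings appears in \cite{HMMS}.

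This leaves the problem of finding the least multiplicity of a counterexample to Samuel's question, which to our knowledge has remained open. We solve it here in characteristic zero.
\end{parrafo}

\begin{theorem}\label{T1}{\bf (Main Theorem)} Let $k$ be an algebraically closed field of characteristic zero.
\begin{enumerate}
\item A complete factorial local ring with residue field $k$ and multiplicity at most $6$ is Gorenstein.
\item There is a complete factorial local ring with residue field $k$ and multiplicity $7$ which is not Cohen-Macaulay.
\end{enumerate}
\end{theorem}

\begin{parrafo}{\bf Complete rings vs local rings of varieties.}
Completion preserves the multiplicity and the depth, but it may destroy factoriality. The problem therefore has a second version, and its answer is different.
\end{parrafo}

\begin{theorem}\label{T2}\
\begin{enumerate}
\item Let $R$ be a factorial local ring which contains $\Q$ and is a quotient of a Gorenstein local ring. If $e(R)\leq 4$, then $R$ is Gorenstein.
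\item Over every field of characteristic zero there is a factorial affine variety with a closed point of multiplicity $5$ at which it is not Cohen-Macaulay.
\end{enumerate}
\end{theorem}

Some hypothesis like that of being a quotient of a Gorenstein ring is needed in (1), since every complete local $\Q$-algebra of depth at least two is the completion of a factorial ring (\cite{He}).

Recall that a local ring is {\em quasi-Gorenstein} if it is isomorphic to its canonical module. The first parts of both theorems are deduced from the next statement.

\begin{theorem}\label{T3}
Let $R$ be a complete quasi-Gorenstein local ring containing $\Q$. Assume that $e(R)\leq 4$, or that $e(R)\leq 6$ and $R$ satisfies $(S_3)$. Then $R$ is Gorenstein.
\end{theorem}

\begin{parrafo}{\em On the method.}
As in \cite{Hu}, we view $R$ as a module of rank $e=e(R)$ over a regular subring $S$. Duality yields a decomposition $R=S^2\oplus M$, where $M$ carries a perfect symmetric form. The isomorphisms $SO_2=\mathbb G_m$ and $\mathrm{Spin}_4=SL_2\times SL_2$ then account for the bounds $4$ and $6$.

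In rank five there is a non-free orthogonal module $M$ which satisfies $(S_3)$. It comes from a bundle on $\mathbb P^5$ used by Horrocks (\cite{Ho}). Most of our work consists in making $S^2\oplus M$, after adding variables to $S$, into a factorial ring. Ulrich and Tavanfar have deformed Gorenstein and quasi-Gorenstein rings to factorial rings (\cite{Ul}, \cite{Ta}), but their rings are not complete. We start instead with a nilpotent multiplication on $M$, chosen so that the fibers are unobstructed in codimension one. We deform it until the total space is factorial at the points of codimension at most two of the special fiber, and we conclude with a theorem of Lefschetz type.
\end{parrafo}

\begin{parrafo}
Section 2 treats the module $M$. Section 3 gathers the relations between factoriality and depth that we need, and Section 4 provides two local models. The nilpotent algebra is defined in Section 5 and deformed in Section 6. The three theorems are proved in Section 7.

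All rings are Noetherian and contain $\Q$.
\end{parrafo}

\section{Finite projections and orthogonal modules of small rank.}

The two propositions of this section will give Theorem \ref{T3}. An {\em orthogonal module} over a regular local ring $S$ is a finite module $M$ with a symmetric bilinear form which induces an isomorphism $M\to M^*=\Hom_S(M,S)$. Such a module is reflexive.

\begin{parrafo}\label{proj}
Let $(R,\m)$ be a complete local ring of dimension $d$, with coefficient field $k$. Since $k$ is infinite, $\m$ has a reduction $\langle x_1,\dots,x_d\rangle$. Then $R$ is finite over $S=k[[x_1,\dots,x_d]]$, of generic rank $e(R)$, and $\Hom_S(R,S)$ is its canonical module. In the other direction, if a domain is a finite extension of generic rank $n$ of a regular domain, then all its local rings have multiplicity at most $n$. For these facts see \cite[Ch.~VIII, \S 10]{ZS} and \cite[Section 2]{Vi}.

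If $R$ is torsion free over $S$, going down shows that a prime of $R$ has the same height as its contraction to $S$. In that case $R$ satisfies $(S_n)$ as a ring if and only if it does as an $S$-module.
\end{parrafo}

\begin{proposition}\label{split}
Let $S\subset R$ be as in \ref{proj}. If $R$ is quasi-Gorenstein and $e=e(R)\geq 2$, then $R\cong S^2\oplus M$ for an orthogonal $S$-module $M$ of rank $e-2$.
\end{proposition}

\begin{proof}
Let $\lambda$ generate $\Hom_S(R,S)\cong R$. The form $\lambda(rr')$ makes $R$ an orthogonal $S$-module. The trace, computed over the quotient field of $S$, maps $R$ into $S$, so there is $\delta\in R$ with $\Tr(r)=\lambda(\delta r)$ for all $r$.

Suppose that $\delta$ is a unit. Then the trace form is perfect, so $R$ is \'etale over the primes of $S$ of height at most one. As $R$ satisfies $(S_2)$, it is normal. By purity of the branch locus it is \'etale over $S$, hence regular, and this contradicts $e\geq 2$.

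So $\delta\in\m$. It is then integral over $\m_SR$, and therefore $\Tr(\delta)\in\m_S$. The Gram matrix of $1,\delta$ is
$$\begin{pmatrix}\lambda(1)& e\\ e&\Tr(\delta)\end{pmatrix},$$
which is invertible over $S$. Take for $M$ the orthogonal complement of $S\oplus S\delta$.
\end{proof}

The next lemma is essentially due to Jothilingam (\cite{Jo}); compare Kempf's splitting criterion in \cite{Ke}.

\begin{lemma}\label{ext}
Let $(S,\m)$ be a regular local ring of dimension at least three. Let $N_1,N_2$ be non-zero reflexive modules which are locally free on the punctured spectrum. If $\depth\Hom(N_1,N_2)\geq 3$, then $\Ext^1(N_1,S)=0$.
\end{lemma}

\begin{proof}
Let $F_\bullet$ be a free resolution of $N_1$, with first syzygy $N'$. In the exact sequence
$$0\to\Hom(N_1,N_2)\to\Hom(F_0,N_2)\to\Hom(N',N_2)\to\Ext^1(N_1,N_2)\to 0$$
the two middle terms have depth at least two, and the last one has finite length. So the last one embeds in $H^2_\m(\Hom(N_1,N_2))=0$.

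Let $Z$ and $D$ be the kernel and the cokernel of $F_1^*\to F_2^*$. The module $\Tor_1(D,N_2)$ is a quotient of $\Ext^1(N_1,N_2)=0$. By rigidity of Tor (\cite{Au}) we get $\Tor_2(D,N_2)=0$, which says that $Z\otimes N_2\to F_1^*\otimes N_2$ is injective. As $F_\bullet^*\otimes N_2$ is exact at $F_1^*\otimes N_2$, the map $F_0^*\otimes N_2\to Z\otimes N_2$ is onto. Hence $\Ext^1(N_1,S)\otimes N_2=0$, and Nakayama's lemma applies.
\end{proof}

\begin{proposition}\label{free}
Let $M$ be an orthogonal module over a regular local ring $S$. If $\rank M\leq 2$, or if $\rank M\leq 4$ and $M$ satisfies $(S_3)$, then $M$ is free.
\end{proposition}

\begin{proof}
Adding copies of $S$, we may take the rank to be $2$ in the first case and $4$ in the second. Suppose that $M$ is not free. Localize at a minimal prime of the non-free locus, complete, and extend the residue field. We may thus assume that $S=K[[x_1,\dots,x_n]]$ with $K$ algebraically closed, and that $M$ defines a vector bundle on the punctured spectrum $U$. Since $M$ is reflexive, $n\geq 3$ and $M=H^0(U,M)$. We have $\Pic U=0$, and the \'etale cohomology groups $H^1(U,\mu_2)$ and $H^2(U,\mu_2)$ vanish by purity (\cite[Exp.~XIX]{SGA4}).

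By the first vanishing, the structure group of $M|_U$ reduces to the special orthogonal group. In rank two this group is $\mathbb G_m$, so $M|_U$ is trivial, a contradiction.

In rank four, the second vanishing lifts the structure group to $SL_2\times SL_2$. So $M|_U=V_1\otimes V_2$, where the $V_i$ have rank two and trivial determinant, and in particular are self-dual. Put $N_i=H^0(U,V_i)$. Then $M\cong\Hom(N_1,N_2)\cong\Hom(N_2,N_1)$, and Lemma \ref{ext} gives $\Ext^1(N_i,S)=0$ for $i=1,2$. Dualizing a resolution of $N_i$, we see that $N_i^*\cong N_i$ is a third syzygy. By the theorem of Evans and Griffith (\cite{EG}), a non-free third syzygy over $S$ has rank at least three. So both $N_i$ are free, and so is $M$, a contradiction.
\end{proof}

\section{Factoriality and the condition $(S_3)$.}

We begin with the result of Raynaud, Boutot, Hartshorne and Ogus quoted in the Introduction. A proof is included to make clear that no algebraizability is assumed.

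\begin{proposition}\label{S3}
A complete factorial local ring $(R,\m)$ with algebraically closed residue field $k$ satisfies $(S_3)$.
\end{proposition}

\begin{proof}
Let $Y\to\Spec R$ be a resolution of singularities. The group $\Pic Y$ is generated by the exceptional divisors, so it is finitely generated. Put $Y_n=Y\otimes_R R/\m^n$. By Grothendieck's existence and comparison theorems, $\Pic Y$ maps onto $\varprojlim\Pic Y_n$, and $H^1(Y,\calo)=\varprojlim H^1(Y_n,\calo)$.

For $m\gg n$ the image of $\Pic^0_{Y_m/k}\to\Pic^0_{Y_n/k}$ is a fixed connected algebraic group $G_n$. In characteristic zero its Lie algebra is the image of $H^1(Y_m,\calo)\to H^1(Y_n,\calo)$. The maps $G_{n+1}(k)\to G_n(k)$ are onto, so the divisible group $G_n(k)$ is a subquotient of $\Pic Y$. Hence every $G_n$ is trivial, and $H^1(Y,\calo)=0$.

Let $\p$ have height at least three, and let $E$ be the closed fiber of $Y_\p=Y\otimes_RR_\p$. The dual form of the Grauert-Riemenschneider theorem, proved in this generality in \cite[Theorem B]{Mu}, says that $H^i_E(Y_\p,\calo)=0$ for $i<\dim R_\p$. Thus $H^1(Y_\p\setminus E,\calo)=0$. By the Leray spectral sequence this group contains $H^1(\Spec R_\p\setminus\{\p\},\calo)=H^2_\p(R_\p)$. As $R$ is normal, $\depth R_\p\geq 3$.
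\end{proof}

The following criterion and its corollaries are variants of results of Grothendieck, Scheja and Flenner (\cite[Exp.~XI]{SGA2}, \cite{Sc}, \cite{Fl}). We need to allow a non-reduced special fiber.

\begin{proposition}\label{lef}
Let $R$ be an excellent equidimensional local ring satisfying $(S_2)$. Let $t=(t_1,\dots,t_n)$ be a regular sequence, $R_0=R/\langle t\rangle$, and $X_0=\Spec R_0$. Assume that:
\begin{enumerate}
\item[(a)] $R_0$ satisfies $(S_3)$;
\item[(b)] $\Pic V=0$ for every open $V\subset X_0$ containing all points of codimension at most two in $X_0$;
\item[(c)] $R_\p$ is factorial for every point $\p$ of codimension at most two in $X_0$.
\end{enumerate}
Then $R$ is factorial.
\end{proposition}

\begin{proof}
If $\q$ is a prime of $R$ of height at most one, then $V(\q)\cap X_0$ has a point of codimension at most one in $X_0$. So $R_\q$ is regular by (c), and $R$ is a normal domain.

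Let $I$ be a prime of height one, and let $V\subset X_0$ be the open set of points at which $I$ is invertible. By (c) and (b), $I/\langle t\rangle I$ is trivial on $V$. By (a), $H^1(V,\calo_{X_0})=0$, and $H^0(V,R/\langle t\rangle^j)=R/\langle t\rangle^j$ for all $j$. The first equality allows us to choose compatible generating sections $f_j\in H^0(V,I/\langle t\rangle^jI)$. By the second, their images in the rings $R/\langle t\rangle^j$ define an element $f$ of the $\langle t\rangle$-adic completion $\widetilde R$. In the same way, each $h\in I$ can be written on $V$ as $h_jf_j$, and the $h_j$ define $h'\in\widetilde R$ with $h=h'f$.

Thus $I\widetilde R=fJ$, where $J$ is generated by the $h'$, and $J$ has no zero on $V$. Since $\widetilde R$ is flat over $R$, the element $f$ is not a zero divisor, and $J\cong I\widetilde R$ is reflexive. If $J$ were proper, it would contain by (a) a regular sequence of length two on $R_0$, which is then regular on $\widetilde R$. This would give $J=J^{**}=\widetilde R$. So $I\widetilde R$ is principal, and so is $I$.
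\end{proof}

\begin{parrafo}
Call an excellent ring {\em good} if it is a Cohen-Macaulay factorial domain which is regular in codimension two. We shall use freely that factoriality descends along flat local homomorphisms.
\end{parrafo}

\begin{corollary}\label{lift}
An excellent local ring is factorial if its quotient by some regular sequence is good. In particular, power series rings over a good complete local ring are good.
\end{corollary}

\begin{proof}
The ring is Cohen-Macaulay, and it is regular at the points considered in (c). Conditions (a) and (b) are clear.
\end{proof}

\begin{corollary}\label{graded}
Let $G=\bigoplus_{j\geq 0}G_j$ be a good graded ring, generated by $G_1$ over a complete local ring $G_0$. Then $\widehat G=\prod G_j$ is good.
\end{corollary}

\begin{proof}
By excellence only factoriality is in question. The extended Rees ring $\mathcal R=\widehat G[\tau,G_1\tau^{-1}]$ is graded by the powers of $\tau$, it has a unique maximal homogeneous ideal $\mathfrak M$, and $\mathcal R/\tau\mathcal R=G$. By Corollary \ref{lift}, $\mathcal R_{\mathfrak M}$ is factorial. Hence $\mathcal R$ is a normal domain whose homogeneous divisorial ideals are principal. These ideals generate the class group, so $\mathcal R$ is factorial. The same then holds for $\mathcal R_\tau=\widehat G[\tau,\tau^{-1}]$, and for $\widehat G$.
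\end{proof}

\section{Two factorial cones.}

In this section $\kappa$ is any field of characteristic zero. We describe two good complete rings, of embedding codimension three and four, and the deformations that they induce.

\begin{parrafo}\label{pf}
Let $P\subset\Lambda^2\kappa^5$ be the cone of decomposable bivectors, defined by the five $4\times 4$ Pfaffians of a generic alternating matrix. It is classical that $P$ is Gorenstein and factorial of dimension $7$, that it is smooth off the origin, and that its $h$-vector is $(1,3,1)$. By Corollary \ref{graded} its complete local ring at the origin, say $\widehat P$, is good. Writing $\Lambda^2\kappa^5=\Lambda^2\kappa^4\oplus\kappa^4$, we have
$$P=\{(\xi,v):\ \xi\wedge\xi=0,\ v\wedge\xi=0\}.$$

We use the theorem of Buchsbaum and Eisenbud (\cite[Theorem 2.1]{BE}). In any Noetherian local ring, the perfect ideals of grade three whose last Betti number is one are exactly the ideals of grade three generated by the submaximal Pfaffians of an alternating matrix of odd size. That size can be taken to be the minimal number of generators.
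\end{parrafo}

\begin{parrafo}\label{tom}
The second ring is an unprojection in the sense of Kustin and Miller (\cite{KM}), the one that Reid calls Tom (see \cite{Pa}). Consider the space $\A^{33}$ with coordinates
$$\alpha\in\Hom(\kappa^4,\Lambda^2\kappa^4),\qquad v\in\kappa^4,\qquad x\in\kappa^4,\qquad s\in\kappa.$$
Let $Q=Q(\alpha,v)$ be the $4\times 4$ matrix of the map $x\mapsto v\wedge\alpha(x)\in\Lambda^3\kappa^4=(\kappa^4)^*$. Then $v^TQ=0$. For fixed $v\neq 0$, as $\alpha$ varies, $Q$ runs through all linear maps from $\kappa^4$ to the three-dimensional space $v\wedge\Lambda^2\kappa^4$. The rows of the adjugate of $Q$ are therefore proportional to $v^T$. As the entries of $v$ are coprime,
$$\adj Q=\psi\, v^T$$
for a column $\psi=\psi(\alpha,v)$ of polynomials, quadratic in $v$. We have $Q\psi=0$, and where $v\neq 0$ the entries of $\psi$ generate the ideal of $3\times 3$ minors of $Q$. So $\{\psi=0\}$ has codimension two in the space $\A^{28}$ of pairs $(\alpha,v)$.

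Let $C$ be the quotient of $\kappa[\alpha,v,x,s]$ by the nine equations
\begin{equation}\label{eqtom}
\alpha(x)\wedge\alpha(x)=0,\qquad v\wedge\alpha(x)=0,\qquad sx=\psi(\alpha,v).
\end{equation}
\end{parrafo}

\begin{proposition}\label{good}
Let $\alpha_0$ have rank two. The completion $\widehat C$ of $C$ at the point $(\alpha_0,0,0,0)$ is good, of dimension $29$.
\end{proposition}

\begin{proof}
{\em Step 1: $C$ is Cohen-Macaulay and regular in codimension two.} Let $B$ be the quotient of $\kappa[\alpha,v,x]$ by the first five equations. The open set $\{x\neq 0\}$ of $\Spec B$ is a locally trivial fibration over $\A^4\setminus 0$ with fiber $P\times\A^{18}$. So it is integral of dimension $29$, and its singular locus has codimension seven. Its complement is $\A^{28}$. Hence the five Pfaffians generate an ideal of height three, and $B$ is a Cohen-Macaulay domain by \ref{pf}. The ideal $I=\langle x\rangle B$ is a maximal Cohen-Macaulay module, because $B/I=\kappa[\alpha,v]$.

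Over the quotient field of $B$, either $\psi=0$, or both $\psi$ and $x$ span the kernel of $Q$. So there is a $B$-linear map $\varphi:I\to B$ with $\varphi(x_i)=\psi_i$. It gives an exact sequence
$$0\to I[s]\xrightarrow{\ s-\varphi\ }B[s]\to C\to 0,$$
and $C$ has depth at least $29$ at every closed point. Over $\{x\neq 0\}$ the schemes $\Spec C$ and $\Spec B$ are isomorphic. The locus $\{x=0\}$ of $\Spec C$ is $\{\psi=0\}\times\A^1$, of dimension $27$. So $C$ is a Cohen-Macaulay domain of dimension $29$.

The ring $C_s$ is a quotient of $\kappa[\alpha,v,s^{\pm1}]$ and has the same dimension, so
\begin{equation}\label{loc}
C_s=\kappa[\alpha,v,s^{\pm 1}].
\end{equation}
As $\{x=0,\ s=0\}$ has dimension $26$, the ring $C$ is regular in codimension two.

{\em Step 2: the divisor $D=\Spec C/sC$.} It is Cohen-Macaulay of dimension $28$. Let $D^\circ\subset D$ be the open set where $v\neq 0$ and $\rank Q=2$. It is dense in $D$. Indeed the locus $v=0$ has dimension $27$, and the loci where $v\neq0$ and $Q$ has rank one or zero have dimensions $22+3$ and $16+4$. Where $v\neq 0$, the first equation in (\ref{eqtom}) follows from the next four. So $D^\circ$ is the total space of $\ker Q$ over the smooth locus $\{v\neq 0,\ \rank Q=2\}\subset\A^{28}$. Therefore $D^\circ$ is an open subscheme of the vector bundle with fibers $\ell\oplus K$ over
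$$W=\{(\alpha,\ell,K)\in\A^{24}\times\mathbb P^3\times G(2,4):\ \ell\wedge\alpha(K)=0\}.$$
The variety $W$ is smooth, being a vector bundle over $\mathbb P^3\times G(2,4)$, and it is proper over $\A^{24}$. Its fiber over $\alpha_0$ is connected: it maps onto $\mathbb P^3$, because $\dim\ker\alpha_0=2$, and the fibers of this map are Grassmannians.

{\em Step 3: completion.} Let $G=C\otimes_{\kappa[\alpha]}G_0$, where $G_0=\kappa[[\alpha-\alpha_0]]$. Grade $G$ by giving degree one to $v$, $x$ and $s$. The map $C\to G$ is regular, so $G$ is a Cohen-Macaulay normal domain, regular in codimension two.

The base change of $W$ to $G_0$ is regular, and it is proper over $G_0$ with connected closed fiber. So it is integral. By Step 2 and flatness, the Cohen-Macaulay scheme $\Spec G/sG$ has a dense integral open subscheme. Hence $s$ is a prime element of $G$. By (\ref{loc}), $G_s=G_0[v,s^{\pm1}]$ is factorial. So $G$ is factorial by Nagata's criterion, and Corollary \ref{graded} applies.
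\end{proof}

\begin{parrafo}\label{trans}{\em (Deformation by translation.)}
Write $\widehat P$ or $\widehat C$ as $\Gamma=\kappa[[X_1,\dots,X_n]]/\fa$, where $\fa$ has height $h=3$ or $h=4$. Let $O=\kappa[[w]]$ be a power series ring and $Y=(Y_1,\dots,Y_h)$. Let $\Phi=(\Phi_1,\dots,\Phi_n)$ consist of non-units of $O[[Y]]$, and assume that $A=O[[Y]]/\fa(\Phi)$ is finite over $O$. With new variables $t=(t_1,\dots,t_n)$, set
$$A'=O[[Y,t]]/\fa(\Phi+t).$$
The change of coordinates $X=\Phi+t$ gives $A'\cong\Gamma[[w,Y]]$. So $A'$ is good, and it has the same dimension as $O[[t]]$. Since $A'/\langle t\rangle=A$, it is finite over $O[[t]]$. Being Cohen-Macaulay, it is free over $O[[t]]$.
\end{parrafo}

\section{On a non-reduced algebra of rank seven.}

Fix a field $k$ of characteristic zero. We construct the special fiber $R_0$ of our example. Its relevant properties are collected in Lemmas \ref{R0} and \ref{fibers}.

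\begin{parrafo}\label{bundle}{\em (The orthogonal bundle.)}
Let $U=\A^6\setminus 0$, so that $H^i(U,\calo)=0$ for $1\leq i\leq 4$. Fix a symplectic form on $k^6$, and let $w$ be the tautological section of $\calo_U^6$. Put $\Omega=w^\perp$ and $N=\Omega/\calo w$. The Koszul complex of $w$ gives
$$H^2(U,\Omega)=0,\qquad H^1(U,\Lambda^2\Omega)=0,\qquad H^2(U,\Lambda^2\Omega)=k.$$
Hence $H^2(U,N)=0$, and the sequence $0\to N\to\Lambda^2\Omega\to\Lambda^2N\to 0$ shows that $H^1(U,\Lambda^2N)=0$ and $H^2(U,\Lambda^2N)\neq0$.

The bundle $N$ is symplectic of rank four. Let $\calm$ be the kernel of its form $\Lambda^2N\to\calo$. Then $\Lambda^2N=\calo\oplus\calm$, and the wedge product defines a non-degenerate symmetric form $q$ on the rank five bundle $\calm$. Put
$$S=k[[w_1,\dots,w_6]],\qquad M=H^0(U,\calm)\otimes_{k[w]}S.$$
The module $M$ is reflexive, locally free on the punctured spectrum, and of depth exactly three. So it satisfies $(S_3)$ and is not free.
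\end{parrafo}

\begin{parrafo}\label{mult}{\em (The multiplication.)}
A vector bundle on a quasi-affine variety is generated by a finite dimensional space of sections. Below, a general section means a general member of such a space.

A general section $\nu$ of $N$ vanishes in codimension at least four. On the open set where it does not vanish, $L=\nu\wedge\nu^\perp$ is an isotropic subbundle of $\calm$ of rank two. On that set choose a general section $c$ of $\Sym^3L$. It vanishes in codimension at least four, and it is a scalar multiple of a cube in codimension at least two. Let $U'\subset U$ be the set where neither $\nu$ nor $c$ vanishes.

By means of $q$ we regard $c$ as a symmetric trilinear form on $\calm/L^\perp$. For local sections $m,m'$ of $\calm$, define $m*m'\in L$ by $q(m*m',m'')=c(m,m',m'')$. On $\calo\oplus\calm\oplus\calo\varepsilon$, over $U'$, set
\begin{equation}\label{eqmult}
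m\cdot m'=m*m'+q(m,m')\varepsilon,\qquad \varepsilon\cdot m=\varepsilon^2=0.
\end{equation}
As $L\subset L^\perp$, we get $(m\cdot m')\cdot m''=c(m,m',m'')\varepsilon$. So the product is commutative and associative. It extends across the complement of $U'$ by reflexivity, and makes
$$F=S\oplus M\oplus S\varepsilon$$
into an $S$-algebra, which we call $R_0$. We denote by $\Sigma\subset\Spec S$ the inverse image of the open subset of $U'$ where $c$ is not a multiple of a cube.
\end{parrafo}

\begin{lemma}\label{R0}
The ring $R_0$ is local, and it fulfills conditions (a) and (b) of Proposition \ref{lef}.
\end{lemma}

\begin{proof}
Its nilradical is $\mathfrak n=M\oplus S\varepsilon$, and $R_0/\mathfrak n=S$. Condition (a) follows from \ref{bundle}. Let $V$ be as in (b). Then $\Pic V_{red}=0$ since $S$ is factorial, and $H^1(V,\mathfrak n)=0$ since $M$ satisfies $(S_3)$. The exponential identifies the sheaves $\mathfrak n$ and $1+\mathfrak n$, so $\Pic V=0$.
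\end{proof}

The primes of $S$ of height at most two that lie outside $\Sigma$ are finite in number. Call them $\p_1,\dots,\p_j$. They all have height two, and they map into $U'$.

\begin{lemma}\label{fibers}\
\begin{enumerate}
\item If $\p\in\Sigma$ has residue field $\kappa$, then $R_0\otimes_S\kappa$ is the quotient of $\kappa[[Y_1,Y_2,Y_3]]$ by the Pfaffians of an alternating $5\times5$ matrix of non-units.
\item If $j\geq 1$, there are $g\in S\setminus\bigcup\p_i$ and $p,r\in\bigcap\p_i$ such that $(R_0)_g\cong A_g$. Here $A$ is the quotient of $S[a,b,u,z]$ by
\begin{equation}\label{eqA}
\begin{gathered}
u^2,\quad au,\quad a^3-bu,\quad ab-pu,\quad b^2-pa^2-ru,\\
za,\quad zb,\quad zu,\quad z^2-a^3,
\end{gathered}
\end{equation}
and $A$ is free over $S$ with basis $1,a,b,z,u,a^2,a^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work over $\kappa$ in case (1), and over the semilocalization $\Lambda$ of $S$ at the $\p_i$ in case (2). Any basis of $\calm/L^\perp$ lifts to vectors $y_1,y_2$ spanning an isotropic plane. Let $u_1,u_2$ be the dual basis of $L$. Let $z_0$ span the orthogonal complement of these four vectors, so that $\theta=q(z_0,z_0)$ is a unit. With $c_{ilm}=c(y_i,y_l,y_m)$, the non-zero products of these vectors are
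$$y_iy_l=c_{il1}u_1+c_{il2}u_2,\qquad y_1u_1=y_2u_2=\varepsilon,\qquad z_0^2=\theta\varepsilon.$$

(1) The algebra is Gorenstein, since the coefficient of $\varepsilon$ in a product is a non-degenerate form. As $c$ is not a multiple of a cube, the $y_iy_l$ span $L$. So $y_1,y_2,z_0$ generate the maximal ideal minimally. The subalgebra generated by $y_1,y_2$ is the apolar algebra of a binary cubic, and is defined by two equations. Three more equations give the values of $z_0y_1$, $z_0y_2$ and $z_0^2$. A complete intersection of embedding dimension three has length at least eight, so the minimal number of equations is five. Now use \ref{pf}.

(2) As $c$ does not vanish at any $\p_i$, we can choose the basis so that $\gamma=c_{111}$ is a unit of $\Lambda$ and $c_{112}=0$. Then $c_{122}$ and $c_{222}$ lie in every $\p_i\Lambda$, because $c$ is a multiple of a cube there. For $h\in S\setminus\bigcup\p_i$ put
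$$a=\gamma\theta y_1,\quad b=hy_2,\quad u=\frac{\gamma^4\theta^3}{h}u_2,\quad z=\gamma^2\theta z_0,\quad p=\frac{h^2c_{122}}{\gamma^3\theta^2},\quad r=\frac{h^3c_{222}}{\gamma^4\theta^3},$$
and choose $h$ so that $p,r\in S$. Then $a^2=\gamma^3\theta^2u_1$ and $a^3=\gamma^4\theta^3\varepsilon$, and the elements (\ref{eqA}) vanish. So $A\otimes\Lambda$ maps onto $R_0\otimes\Lambda$, which is free of rank seven. In $A$ we have $a^2b=a^4=0$, so the seven listed elements span $A$. Hence they form a basis, and the map is an isomorphism. It is already defined and invertible over some $S_g$.
\end{proof}

\begin{parrafo}\label{format}
The equations (\ref{eqA}) are a specialization of (\ref{eqtom}). Let $e_0,\dots,e_3$ be the basis of the space containing $v$, and write $e_{il}=e_i\wedge e_l$. Substitute
$$x=(a,b,u,z),\qquad s=z,\qquad v=(a,b,p,-r),$$
and let $\alpha$ send the four basis vectors to $ae_{13}$, $e_{23}$, $e_{03}+e_{12}$ and $0$. Then $\alpha(x)\wedge\alpha(x)=2u^2\,e_{01}\wedge e_{23}$, and
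$$Q=\begin{pmatrix}-pa&b&-r&0\\ 0&-a&p&0\\ a^2&0&-b&0\\ 0&0&-a&0\end{pmatrix},\qquad \psi=\begin{pmatrix}0\\0\\0\\a^3\end{pmatrix}.$$
Up to sign, the entries of $Qx$ and of $sx-\psi$ are the other eight elements in (\ref{eqA}). When $a,b,u,z,p,r$ vanish we obtain a point $(\alpha_0,0,0,0)$ with $\alpha_0$ of rank two. So \ref{trans} applies with $\Gamma=\widehat C$, both to $A$ over $S$ and to $A\otimes\widehat{S_{\p_i}}$ over $\widehat{S_{\p_i}}$.
\end{parrafo}

\section{Deforming the algebra.}

A {\em deformation} of $R_0$ will mean a structure $R$ of commutative $S[[t]]$-algebra on the module $F[[t]]$, with the same unit, which reduces to $R_0$ modulo $\langle t\rangle$. Here $t$ is any finite set of variables. For $\p\in\Spec S$ there is a unique prime of $R$ over $\langle\p,t\rangle$, and the completion of $R$ at that prime is
$$R(\p)=R\otimes_{S[[t]]}\widehat{S_\p}[[t]].$$
Our goal is Proposition \ref{deform}. We deal first with the primes $\p_i$, and then with $\Sigma$.

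\begin{lemma}\label{first}
There is a deformation $R$ such that $R(\p_i)$ is good for $i=1,\dots,j$.
\end{lemma}

\begin{proof}
We may assume that $j\geq 1$. Let $A'$ be the free $S[[t]]$-algebra obtained from $A$ by \ref{trans} and \ref{format}. Then $A'\otimes\widehat{S_{\p_i}}[[t]]$ is the algebra obtained in the same way over $\widehat{S_{\p_i}}$. Indeed the natural map between these two finite free modules is an isomorphism modulo $\langle t\rangle$. So this ring is good.

Use the basis in Lemma \ref{fibers} to identify $A'$ with $A[[t]]$ as a module, and write its multiplication as $\sum_\beta\mu_\beta t^\beta$, with $\mu_\beta\in\Hom_S(A\otimes A,A)$. Under the identification $A_g=F_g$, the term $\mu_0$ is the multiplication of $R_0$. Moreover there is an integer $l$ with
$$g^l\Hom_S(A\otimes A,A)\subset\Hom_S(F\otimes F,F).$$
Hence $\sum_\beta g^{l|\beta|}\mu_\beta t^\beta$ defines a deformation $R$ of $R_0$. Since $t\mapsto g^lt$ is an automorphism of $\widehat{S_{\p_i}}[[t]]$, the ring $R(\p_i)$ is isomorphic to $A'\otimes\widehat{S_{\p_i}}[[t]]$.
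\end{proof}

This deformation may be trivial along the divisor $g=0$. We correct it with the following form of Tougeron's implicit function theorem (\cite{To}).

\begin{lemma}\label{toug}
Let $O$ be a domain, $\calc\subset\A^n_O$ a closed subscheme, and $\sigma\in\calc(O)$. Let $\q$ be a prime of $O$ such that $\calc$ is smooth over $O$ at $\sigma(\q)$, of relative dimension $\rho$. Then $\sigma$ extends to a point $\tilde\sigma\in\calc(O[[t'_1,\dots,t'_\rho]])$ whose derivatives $\partial\tilde\sigma/\partial t'_i$ at $t'=0$ span the relative tangent space at $\sigma(\q)$.
\end{lemma}

\begin{proof}
Assume that $\sigma=0$, and let $I$ be the ideal of $\calc$. By smoothness we can find a column $f$ of $n-\rho$ elements of $I$, a polynomial $h$, and a splitting $(X',X'')$ of the coordinates, with the following properties: $hI\subset\langle f\rangle$, $h(0)\notin\q$, and the square matrix $J=(\partial f/\partial X')(0)$ has determinant $\Delta\notin\q$. Taylor's formula gives
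$$f(\Delta\xi,\Delta^2t')=\Delta J\xi+\Delta^2H(\xi,t')=\Delta J\bigl(\xi+\adj(J)H(\xi,t')\bigr),$$
where $H$ has entries in $\langle t'\rangle+\langle\xi\rangle^2$. By iteration, the equation $\xi=-\adj(J)H(\xi,t')$ has a solution with entries in $\langle t'\rangle O[[t']]$. Put $\tilde\sigma=(\Delta\xi,\Delta^2t')$. Then $f(\tilde\sigma)=0$ and $h(\tilde\sigma)\neq 0$, so $I$ vanishes at $\tilde\sigma$. The $X''$-components of the $\rho$ derivatives are independent at $\q$.
\end{proof}

\begin{parrafo}\label{scheme}{\em (The scheme of multiplications.)}
Let $\mathcal B$ be the affine $\Q$-scheme of commutative algebra structures on $\Q^7$ having the first basis vector as unit. It is smooth at every point corresponding to an algebra as in Lemma \ref{fibers} (1). In fact, by \ref{pf}, a flat lifting of such an algebra to an Artinian local ring is again defined by the Pfaffians of an alternating matrix. Lifting the matrix lifts the whole Buchsbaum-Eisenbud resolution, and so it lifts the algebra flatly.

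Over the punctured spectrum $T$ of $S$ the module $F$ is locally free. The algebra structures on it, with the given unit, form a $T$-scheme $\calc_T$ which is locally isomorphic to $T\times\mathcal B$. Choose generators $f_i$ of $F$ and $\phi_m$ of $F^*$. The functions $\phi_m(f_i\cdot f_l)$ embed $\calc_T$ as a closed subscheme of some $\A^n_T$. Let $\calc$ be its schematic closure in $\A^n_S$.

For $O=S[[t]]$, the points of $\calc(O)$ correspond exactly to the algebra structures on $F\otimes_SO$ with the given unit. Indeed, a structure gives a point of $\A^n(O)$, which lies in $\calc$ because $O$ is a domain. Conversely, a point of $\calc(O)$ gives a structure over the inverse image of $T$, and this extends by reflexivity.

By Lemma \ref{fibers} (1), $\calc$ is smooth over $S$ along the section $\sigma_0$ defined by $R_0$, at all points of $\Sigma$.
\end{parrafo}

\begin{proposition}\label{deform}
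There is a deformation $R$ of $R_0$ such that $R(\p)$ is factorial for every prime $\p\subset S$ of height at most two.
\end{proposition}

\begin{proof}
For a deformation $\sigma\in\calc(S[[t]])$, let $\Sigma(\sigma)\subset\Sigma$ be the open set where the derivatives $\partial\sigma/\partial t_i$ at $t=0$ span $\sigma_0^*T_{\calc/S}$. If $\p\in\Sigma\setminus\Sigma(\sigma)$, apply Lemma \ref{toug} with $O=S[[t]]$ and $\q=\langle\p,t\rangle$. We obtain a deformation $\tilde\sigma$ over $S[[t,t']]$ which restricts to $\sigma$ at $t'=0$, and $\Sigma(\tilde\sigma)$ contains both $\Sigma(\sigma)$ and $\p$.

Start with the deformation of Lemma \ref{first} and repeat this step. As $\Sigma$ is Noetherian, we reach a deformation $R$ for which the derivatives span on all of $\Sigma$. We write again $t$ for the set of all its parameters.

The added parameters form a regular sequence in $R(\p_i)$, and the quotient is good. So $R(\p_i)$ is factorial by Corollary \ref{lift}.

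Now let $\p\in\Sigma$. Choose a coefficient field $\kappa$ of $\widehat{S_\p}$ and a basis of $F_\p$ beginning with $1$. Put $O=\widehat{S_\p}[[t]]$ and $A_0=R_0\otimes_S\kappa$. The algebra $R(\p)$ is classified by a homomorphism $O_{\mathcal B}\to O$, where $O_{\mathcal B}$ is the complete local ring of $\mathcal B_\kappa$ at $A_0$. Both rings are regular with residue field $\kappa$, and the map on tangent spaces is onto. So $O$ is a power series ring over $O_{\mathcal B}$.

By Lemma \ref{fibers} (1) and \ref{trans}, with $\Gamma=\widehat P$, there is a good ring $A_1$ which is free over $\kappa[[\tau]]=\kappa[[\tau_1,\dots,\tau_{10}]]$ and has closed fiber $A_0$. After lifting the basis, it is classified by a map $O_{\mathcal B}\to\kappa[[\tau]]$. Extend this map to $O$, and then to a surjection $O[[\tau]]\to\kappa[[\tau]]$ fixing $\tau$. The kernel is generated by a regular sequence, which stays regular on the free module $R(\p)[[\tau]]$, with quotient $A_1$. By Corollary \ref{lift}, $R(\p)[[\tau]]$ is factorial. Hence so is $R(\p)$.
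\end{proof}

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\begin{parrafo}(Proof of Theorem \ref{T3}.)
Take $S\subset R$ as in \ref{proj}. The $S$-module $R\cong\Hom_S(R,S)$ is reflexive, so it is free if $e(R)=1$. Otherwise $R\cong S^2\oplus M$ as in Proposition \ref{split}, and $M$ is free by Proposition \ref{free}. So $R$ is Cohen-Macaulay. Being quasi-Gorenstein, it is Gorenstein. \qed
\end{parrafo}

\begin{parrafo}(Proof of Theorem \ref{T1}.)
(1) The canonical module of a normal domain is reflexive of rank one. So a complete factorial local ring is quasi-Gorenstein, and the claim follows from Proposition \ref{S3} and Theorem \ref{T3}.

(2) Let $R$ be the deformation in Proposition \ref{deform}. It is a complete local ring with residue field $k$. As an $S[[t]]$-module it is
$$S[[t]]^2\oplus(M\otimes_SS[[t]]),$$
which is reflexive of rank seven and is not free. So $R$ is equidimensional, satisfies $(S_2)$, and is not Cohen-Macaulay. The sequence $t$ is regular on $R$, with quotient $R_0$. Conditions (a) and (b) of Proposition \ref{lef} hold by Lemma \ref{R0}, and (c) holds by Proposition \ref{deform}. Hence $R$ is factorial. Finally, $e(R)\leq 7$ by \ref{proj}, and $e(R)\geq 7$ by part (1). \qed
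\end{parrafo}

\begin{parrafo}(Proof of Theorem \ref{T2}.)
(1) The ring $R$ has a canonical module, which is free as above. So its completion is quasi-Gorenstein, and Theorem \ref{T3} applies.

(2) Let $k$ be the field, and write $V_n=\Sym^nk^2$. As a representation of $SL_2$ we have $\Lambda^2V_4=V_6\oplus V_2$. The cone $P\subset\Lambda^2V_4$ of \ref{pf} meets $V_2$ only at the origin, even over $\bar k$. For otherwise the intersection, a closed invariant cone, would contain the highest weight vector of $V_2$. In the monomial basis $e_0,\dots,e_4$ this vector is $e_0\wedge e_3-3e_1\wedge e_2$, which is not decomposable. So the projection $P\to V_6$ is finite. Since $P$ is Cohen-Macaulay with $h$-vector $(1,3,1)$, there is an equivariant isomorphism of $k[V_6]$-modules
$$k[P]\cong k[V_6]\otimes(k\oplus V_2\oplus k).$$

Let $T=\A^3\setminus0$, with coordinates $w$, and let $\mathcal V$ be the kernel of $w:\calo_T^3\to\calo_T$. It has rank two and trivial determinant, so we may twist $P\to V_6$ by it. This gives a finite cover of the total space of $\Sym^6\mathcal V$. Choose a surjection $\calo_T^n\to\Sym^6\mathcal V$, and pull the cover back to a finite morphism $X^\circ\to T\times\A^n$.

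Locally over $T$, the variety $X^\circ$ is a product with fiber $P\times\A^{n-7}$. So it is normal and integral, and the inverse image of a small principal open subset of $T$ has trivial class group. The remaining prime divisors of $X^\circ$ are inverse images of prime divisors of $T$, hence principal. So $X^\circ$ has trivial class group.

Put $B=k[w,t_1,\dots,t_n]$ and $R=H^0(X^\circ,\calo)$. As a $B$-module,
$$R\cong B^2\oplus\bigl(H^0(T,\Sym^2\mathcal V)\otimes_{k[w]}B\bigr).$$
Thus $R$ is a normal domain, finite of rank five over $B$, and the complement of $X^\circ$ in $\Spec R$ has codimension three. Hence $R$ is factorial.

In the sequence $0\to\Sym^2\mathcal V\to\Sym^2\calo_T^3\to\calo_T^3\to0$ the last map has linear entries, so it is not onto on global sections. Therefore $H^1(T,\Sym^2\mathcal V)\neq 0$, and $R$ is not free over $B$ at the origin. So $R$ fails to be Cohen-Macaulay at some closed point over the origin. The multiplicity there is at most five by \ref{proj}, and at least five by part (1). \qed
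\end{parrafo}

\end{document}
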